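# A short proof of the central limit theorem for Smoluchowski coagulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kolokoltsov's functional central limit theorem for the Marcus–Lushnikov process with a smooth unbounded kernel, together with error bounds of order $\sqrt h$. The proof rests on a weighted $L^2$ energy estimate for the tail function of the fluctuations. It needs neither derivatives of the nonlinear flow with respect to its initial data nor monotonicity of the kernel. Two of the original assertions are false as printed. We give counterexamples and prove corrected versions.

## 1. Introduction

### 1.1 Setting and results

Let $K\ge0$ be a symmetric $C^2$ function on $[0,\infty)^2$ with bounded first and second derivatives. In particular $K(x,y)\le c(1+x+y)$. This is condition (C3) of [K], without its monotonicity requirement.

Fix $T>0$ and let $0<h\le1$. In a finite particle system, each pair with masses $x,y>0$ merges into one particle of mass $x+y$ at rate $hK(x,y)$. Let $Z^h_t=h\sum_i\delta_{x_i(t)}$, with $Z_0^h$ deterministic. Write $(\phi,\xi)=\int\phi\,d\xi$ and $\Delta\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$. Smoluchowski's equation is
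$$\frac d{dt}(\phi,\mu_t)=\tfrac12(K\Delta\phi,\mu_t\otimes\mu_t),\tag{1}$$
and the fluctuation process is $F^h_t=h^{-1/2}(Z^h_t-\mu_t)$.

Put $w_b(x)=(1+x)^b$. For a signed measure $\xi$ on $(0,\infty)$ define
$$m_b(\xi)=(w_b,|\xi|),\qquad \bar\xi(x)=\xi((x,\infty)),\qquad \|\xi\|_{q,b}=\|w_b\bar\xi\|_{L^q}.$$
If $\phi(0)=0$, Fubini's theorem gives $(\phi,\xi)=\int_0^\infty\phi'\bar\xi\,dx$. We use three spaces of functions with $\phi(0+)=0$:

- $\mathcal C_b$, for $b\ge0$, consists of the $\phi\in C^2(0,\infty)$ with finite norm $\|\phi'/w_b\|_\infty+\|\phi''/w_b\|_\infty$.
- $\mathcal H_b$, for $b>1/2$, is the Sobolev space with norm $\|\phi'/w_b\|_2+\|\phi''/w_b\|_2$.
- $\mathcal T$ consists of the smooth functions on $[0,\infty)$ that are eventually constant. It is dense in every $\mathcal H_b$.

Up to equivalent norms, $\mathcal C_k$ and $\mathcal H_{k+2}$ are the spaces $C^{2,0}_{1+E^k}$ and $L^{2,0}_{2,1+E^{k+2}}$ of [K], and $\|\cdot\|_{1,k}$ is the norm of $\mathcal M^1_{1+E^k}$.

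Set
$$\Lambda_\rho\phi(x)=\int (K\Delta\phi)(x,y)\,\rho(dy),\qquad \Gamma_\rho(\phi,\psi)=\tfrac12(K\Delta\phi\,\Delta\psi,\rho\otimes\rho).$$
For a path $\rho=(\rho_s)$, let $\phi_s=U_\rho^{s,t}\phi$ solve $\dot\phi_s=-\Lambda_{\rho_s}\phi_s$ with $\phi_t=\phi$. It is constructed in Lemma 3. Write $U=U_\mu$. The limiting Ornstein–Uhlenbeck process started at $F_0$ is the Gaussian process with
$$\mathbf E(\phi,F_t)=(U^{0,t}\phi,F_0),\qquad \operatorname{Cov}\big((\phi,F_t),(\psi,F_{t'})\big)=\int_0^{t\wedge t'}\Gamma_{\mu_s}(U^{s,t}\phi,U^{s,t'}\psi)\,ds.\tag{2}$$
This is the law in [K, Theorem 2.5], where $\Gamma=2\Pi$.

**Theorem A (functional CLT).** Let $a>1/2$, $p\ge2a+1$ and $p>4$. Let $h\to0$ along any sequence for which $m_p(Z^h_0+\mu_0)$ is bounded and $F^h_0\to F_0$ weakly in $\mathcal H_a'$. Give $\mathcal H_a'$ its weak topology. Then $F^h$ converges in law in $D([0,T];\mathcal H_a')$, with the $J_1$ topology, to a weakly continuous Gaussian process satisfying (2). In particular, any finitely many of the processes $(\phi,F^h)$, $\phi\in\mathcal H_a$, converge jointly in the Skorokhod space.

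**Theorem B (rate).** Let $k\ge0$, $p>4k+4$ and $m_p(Z_0^h+\mu_0)\le B$. Let $\phi_1,\dots,\phi_n\in\mathcal C_k$ and $t_1,\dots,t_n\le T$. Let $N$ be the corresponding Gaussian vector given by (2), with initial value $F_0^h$. For every $f\in C_b^3(\mathbb R^n)$,
$$\big|\mathbf Ef\big((\phi_1,F^h_{t_1}),\dots,(\phi_n,F^h_{t_n})\big)-\mathbf Ef(N)\big|\le C\sqrt h\,\|f\|_{C_b^3}\big(1+\|F_0^h\|_{1,2k+1}^2\big).$$
The constant depends only on $K,T,k,p,B,n$ and the norms $\|\phi_i\|_{\mathcal C_k}$.

**Theorem C (the mean).** If $k\ge0$, $m_{k+5}(\mu_0)<\infty$, $\phi\in\mathcal C_k$ and $t\le T$, then
$$|\mathbf E(\phi,F^h_t)-(U^{0,t}\phi,F_0^h)|\le\kappa\sqrt h\,\|\phi\|_{\mathcal C_k}\big(1+m_{k+3}(Z_0^h+\mu_0)\big)^3\big(1+\|F_0^h\|^2_{1,k+1}\big).$$
Here $\kappa$ depends only on $K,T,k$ and a bound for $m_1(Z_0^h+\mu_0)$.

Sections 2–6 prove Theorems A and B. Theorem C is not needed for them and is proved in the appendix.

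### 1.2 Earlier work and what is new

Norris [N1] proved the law of large numbers, and Aldous [A2] asked for a central limit theorem. Deaconu, Fournier and Tanré [DFT] obtained one for a related particle system with discrete masses and bounded kernel. Kolokoltsov [K] treated the present unbounded kernels, and I know of no other proof of his theorem. For other kernel classes, Cepeda and Fournier [CF] proved a rate in the law of large numbers, and Baudelet and Catellier [BC] proved a weak error estimate. Neither of these results identifies the fluctuations.

The proof in [K] first constructs and estimates two variational derivatives of $\mu_0\mapsto\mu_t$. It then compares semigroups on polynomial functionals of measures and extracts a Sobolev bound on $F^h$ by Fourier analysis. A second semigroup comparison gives the limit.

The new step here is to obtain the bound on the fluctuations directly, by applying Dynkin's formula to $\int(w_\alpha\bar G_t)^2dx$. Here $G$ is the fluctuation about the solution of (1) started at $Z_0^h$ itself. This estimate gives tightness and controls the quadratic error. One Taylor expansion in $\mathbb R^n$ then gives all finite-dimensional laws, with a rate.

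Several ingredients have precedents:

- Tail functions are used in $L^1$ by Fournier and Laurençot [FL], and together with Itô's formula in [CF].
- Exact linearization at the midpoint of two measures appears in [CF] and in Norris's work on Kac's model [N2].
- Differentiating the backward equation in $x$, and the $L^2$ dissipativity of its leading part for monotone $K$, appear in [K, §5] for the deterministic equation.
- Hilbert space methods for fluctuations are classical (see [FM]), and Section 5 is Lindeberg's method in continuous time.

No result of [K] is used.

### 1.3 Relation to the printed statements

Numbering and comments refer to the arXiv text of [K]. Section 7 proves the comparisons below.

1. **Theorems 2.5 and 2.6(i), and the limit in Theorem 2.4(ii),** follow from Theorem A under their printed hypotheses, for every $k\ge0$.
2. **Theorem 2.6(ii)** asserts convergence in $\mathcal H'_{k+2}$. Under its printed hypotheses this fails already at $t=0$, but convergence holds in $\mathcal H'_{k+1}$. We obtain $\mathcal H'_{k+2}$ when $F_0^h$ converges there and the moments of order $2k+5$ are bounded. With that initial convergence and only the printed order $k+5$, we obtain every $\mathcal H_a'$ with $1/2<a<k+2$. I do not decide the endpoint in this last situation for $k>0$. Along sequences of $h$, the order $k+5$ is insufficient in general.
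3. **The rate in Theorem 2.4(i)** is false as printed. Theorem B replaces it and covers its hypotheses when $k=0$. I do not make the constant in Theorem B explicit.
4. **Theorem 2.2 under (C3)** corresponds to Theorem C, whose bound involves a lower moment.

I do not reprove the law of large numbers (Theorem 2.1), or the estimates of means for the abstract classes (C1) and (C2), for which [K] proves no limit law.

### 1.4 Results quoted

Besides textbook analysis and martingale theory, we use three facts.

- **Well-posedness** [N1, Theorem 2.1]. If $K\le c(1+x+y)$ and $m_2(\mu_0)<\infty$, then (1) has a unique global solution with $m_2$ locally bounded. Its moment $m_1$ is nonincreasing.
- **Aldous's criterion** [A1]. Let $X^n$ be real càdlàg processes started at $0$ whose jumps tend uniformly to $0$. Suppose $X^n_{\sigma_n'}-X^n_{\sigma_n}\to0$ in probability for all bounded stopping times $\sigma_n\le\sigma_n'\le\sigma_n+\delta_n$ with $\delta_n\to0$. Then $(X^n)$ is tight, with continuous limit points.
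- **Jakubowski's criterion** [J, Theorem 3.1]. Let $H$ be a separable Hilbert space and give $H'$ its weak topology. A sequence $X^n$ is relatively compact in law in $D([0,T];H')$ if $\sup_t\|X_t^n\|$ is tight and $(\phi,X^n)$ is tight for each $\phi$ in a dense subspace of $H$.

## 2. Preliminaries

Constants $c$ depend only on $K$ and the exponents. Constants $\kappa$ may also depend on $T$ and on a bound for the initial moments $m_1$. Constants $C$ may further depend on a bound for the initial moments $m_p$ and on the test functions. None depends on $h$, which we often omit from the notation. We repeatedly use
$$w_b(x+y)\le w_b(x)w_b(y),\qquad w_b(x+y)\le2^bw_b(x\vee y).$$

Put $J_{xy}=\delta_{x+y}-\delta_x-\delta_y$. The process $Z$ jumps by $hJ_{xy}$ at rate $h^{-1}\pi_Z(dx,dy)$, where
$$\pi_Z(dx,dy)=\tfrac12K(x,y)\big[Z(dx)Z(dy)-hZ(dx)\delta_x(dy)\big].$$
It is a finite-state Markov chain, so Dynkin's formula raises no integrability questions. The *drift* of a process $X$ is the process $\beta$ for which $X_t-\int_0^t\beta_s\,ds$ is a martingale.

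By symmetry,
$$\tfrac12(K\Delta\phi,\nu\otimes\nu-\mu\otimes\mu)=(\Lambda_{(\nu+\mu)/2}\phi,\nu-\mu).\tag{3}$$
Hence, for any solution $\mu$ of (1), the process $(\phi,F)$ has jumps $\sqrt h\,\Delta\phi$ and drift
$$(\Lambda_{(Z+\mu)/2}\phi,F)-\frac{\sqrt h}2\int(K\Delta\phi)(x,x)\,Z(dx).\tag{4}$$

**Lemma 1.** Let $p,r\ge1$. The drift of $m_p(Z)^r$ is at most $\kappa\,m_p(Z)^r$. For $t\le T$,
$$\mathbf E\,m_p(Z_t)^r\le\kappa\,m_p(Z_0)^r,\qquad m_p(\mu_t)\le\kappa\,m_p(\mu_0).$$

*Proof.* Let $g>0$ be increasing and convex, with $(1+x)g'\le pg$. For $y\le x$ we have $\Delta g\le yg'(x+y)$ and $g(x+y)\le2^pg(x)$. Therefore, for all $x,y$,
$$K(\Delta g)_+\le c\,[yg(x)+xg(y)].$$
Take $g=w_p$. A jump multiplies $m_p(Z)$ by at most $2^p$, so the drift of $m_p(Z)^r$ is at most
$$c\,m_p(Z)^{r-1}\int(\Delta w_p)_+\,d\pi_Z\le c\,m_1(Z)\,m_p(Z)^r.$$
Since $m_1(Z)$ is nonincreasing, Gronwall's lemma applies. For $\mu$, let $g$ be $w_p$ continued by its tangent line beyond $x=n$. Apply Gronwall's lemma to (1) and let $n\to\infty$. ∎

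Call a path $(\rho_s)_{s\le T}$ of positive measures *$p$-admissible* if it is continuous in total variation and $m_p(\rho_s)$ is bounded. Such a path is continuous in each norm $m_b$ with $b<p$. A solution of (1) with $m_p(\mu_0)<\infty$ is $p$-admissible. By the equation, it is then $C^1$ in each norm $m_b$ with $b<p-1$.

## 3. The linearized operator

On derivatives, $\Lambda_\rho$ acts as the Markov generator
$$Af(x)=\int[f(x+y)-f(x)]K(x,y)\,\rho(dy)$$
plus a bounded operator.

**Lemma 2.** Let $w=w_b$. Let $q=\infty$ and $b\ge0$, or $q=2$ and $b>1/2$. Put $M=\int(1+y)w(y)\,|\rho|(dy)$. If $\phi(0)=0$ and $f_j=\phi^{(j)}/w$, then for $j=1,2$,
$$(\Lambda_\rho\phi)^{(j)}/w=Af_j+r_j,\qquad \|r_j\|_q\le cM\sum_{i=1}^j\|f_i\|_q.\tag{5}$$
For $j=1$ only one weak derivative of $\phi$ is needed. If $\rho\ge0$ and $0\le g\in L^1$, and either $K$ is bounded or $w_1g\in L^1$, then
$$\int_0^\infty Ag\,dx\le cM\int_0^\infty g\,dx.\tag{6}$$

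*Proof.* Differentiation gives
$$\begin{aligned}w(x)r_1(x)&=\int\big\{[w(x+y)-w(x)]Kf_1(x+y)+K_x\Delta\phi\big\}\rho(dy),\\ w(x)r_2(x)&=\int\big\{[w(x+y)-w(x)]Kf_2(x+y)+2K_x[\phi'(x+y)-\phi'(x)]+K_{xx}\Delta\phi\big\}\rho(dy).\end{aligned}$$
Since $w(x+y)-w(x)\le(b\vee1)\,y\,w(x+y)/(1+x+y)$, we have
$$0\le[w(x+y)-w(x)]K(x,y)\le c\,y\,w(x)w(y).\tag{7}$$
Also $\Delta\phi(x,y)=\int_0^y[\phi'(x+z)-\phi'(z)]\,dz$, so
$$\|\Delta\phi(\cdot,y)/w\|_q\le w(y)\big(y+y^{1-1/q}\|1/w\|_q\big)\|f_1\|_q.$$
The shift $f\mapsto f(\cdot+y)$ is a contraction of $L^q(0,\infty)$. Minkowski's inequality now gives (5).

For (6), substitute $x\mapsto x-y$ in the term containing $g(x+y)$, and use $K(x-y,y)\le K(x,y)+cy$. ∎

**Lemma 3.** Let $k\ge0$ and $p>k+4$. Let $\rho,\tilde\rho$ be $p$-admissible and let $\phi\in\mathcal C_k$.

(a) The problem $\dot\phi_s=-\Lambda_{\rho_s}\phi_s$, $\phi_t=\phi$, has a unique solution $\phi_s=U^{s,t}_\rho\phi$ that is bounded in $\mathcal C_k$ and $C^1$ in $\mathcal C_{k+2}$.

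(b) For $b<p-1$, we have $\|U_\rho^{s,t}\phi\|\le C\|\phi\|$ in each of the norms $\|\phi'/w_b\|_\infty$, $\|\phi\|_{\mathcal C_b}$ and $\|\phi\|_{\mathcal H_b}$. In particular, $U_\rho^{s,t}$ extends to $\mathcal H_b$.

(c) In the norm of $\mathcal H_{k+3}$,
$$\|U_\rho^{s,t}\phi-U_{\tilde\rho}^{s,t}\phi\|\le C\int_s^t\|\Lambda_{\rho_r-\tilde\rho_r}U_{\tilde\rho}^{r,t}\phi\|\,dr.$$

The constants depend on the paths only through their bounds on $m_p$.

*Proof.* The kernels $K_n=K/(1+K/n)\le n$ satisfy our assumptions uniformly in $n$, and
$$|\partial_x^j(K-K_n)|\le c(1+x+y)^2/n,\qquad j=0,1,2.$$
Let $\Lambda^n_s$ be $\Lambda_{\rho_s}$ with $K_n$ in place of $K$. Then
$$\|(\Lambda_{\rho_s}-\Lambda^n_s)\psi\|_{\mathcal C_{k+2}}\le Cn^{-1}\|\psi\|_{\mathcal C_k}.\tag{8}$$
By (5), $\Lambda_s^n$ is a bounded operator in each norm of (b), and it depends continuously on $s$. It therefore has a backward propagator $U_n^{s,t}$.

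For the kernel $K_n$ and small $\varepsilon>0$, the operator $P=I+\varepsilon A$ is Markov. Thus it contracts $L^\infty$. By Jensen's inequality and (6),
$$\int(Pf)^2\le\int P(f^2)\le(1+C\varepsilon)\int f^2.$$
With (5), this gives $\|I+\varepsilon\Lambda_s^n\|\le1+C\varepsilon$. Euler's product formula yields $\|U_n^{s,t}\|\le e^{CT}$ in each norm of (b), uniformly in $n$.

For any $C^1$ curve $\psi_s$ in $\mathcal C_{k+2}$, Duhamel's formula now gives
$$\|\psi_s-U_n^{s,t}\psi_t\|\le C\int_s^t\|\dot\psi_r+\Lambda^n_r\psi_r\|\,dr,\tag{9}$$
both in $\mathcal C_{k+2}$ and in the larger space $\mathcal H_{k+3}$.

Take $\psi_s=U_l^{s,t}\phi$. By (8) and (9), $U_n^{s,t}\phi$ is Cauchy in $\mathcal C_{k+2}$, uniformly in $s$. Its limit $\phi_s$ inherits the bounds (b), by pointwise convergence of the derivatives and Fatou's lemma.

For fixed $l$, (8) lets us replace both $\Lambda^n_s$ and $\Lambda_{\rho_s}$ by the bounded operator $\Lambda^l_s$, at a cost $O(1/n+1/l)$. Hence $\Lambda_s^nU_n^{s,t}\phi\to\Lambda_{\rho_s}\phi_s$ in $\mathcal C_{k+2}$, uniformly in $s$, and $\phi_s$ is a solution.

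Finally, take for $\psi$ in (9) any solution for $\rho$, or the solution for $\tilde\rho$, and let $n\to\infty$. This gives uniqueness and (c). ∎

Let $\mu,\nu$ be solutions of (1) with finite moments of order $p>4$, and put $\rho=(\mu+\nu)/2$. For $\phi\in\mathcal T$, (3) shows that $(U_\rho^{s,t}\phi,\nu_s-\mu_s)$ is constant in $s$. The product rule applies because $\mu$ and $\nu$ are $C^1$ in the norm $m_3$. Thus
$$(\phi,\nu_t-\mu_t)=(U_{(\mu+\nu)/2}^{0,t}\phi,\nu_0-\mu_0).\tag{10}$$
Taking suprema over $\phi\in\mathcal T$, we obtain, for $b<p-1$,
$$\|\nu_t-\mu_t\|\le C\|\nu_0-\mu_0\|\quad\text{in the norms }\|\cdot\|_{1,b}\text{ and }\|\cdot\|_{\mathcal H_b'}.\tag{11}$$

## 4. The energy estimate

Let $\nu=\nu^h$ solve (1) with $\nu_0=Z_0^h$. Split
$$F=G+D,\qquad G=h^{-1/2}(Z-\nu),\qquad D=h^{-1/2}(\nu-\mu).$$
The deterministic part $D$ is controlled by (10) and (11). The random part $G$ starts at zero.

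**Proposition 4.** Let $p>4$, $\alpha=(p-1)/2$ and $m_p(Z_0)\le B$. There is a stopping time $\tau\le T$ such that $\mathbf P(\tau<T)\le Ch$ and
$$\mathbf E\|G_\sigma\|_{2,\alpha}^2\le C\quad\text{for every stopping time }\sigma\le\tau.$$

*Proof.* **The stopping time.** We have
$$K(\Delta w_{\alpha+1})^2\le c\,w_2(x\wedge y)\,w_p(x\vee y).$$
Hence the martingale part $M$ of $m_{\alpha+1}(Z)$ satisfies
$$\mathbf EM_T^2\le ch\int_0^T\mathbf E\,m_p(Z_s)^2\,ds\le Ch.$$
By Lemma 1 and Gronwall's lemma,
$$\sup_tm_{\alpha+1}(Z_t)\le e^{\kappa T}\big(B+\sup_t|M_t|\big).$$
Set $\tau=T\wedge\inf\{t:m_{\alpha+1}(Z_t)>e^{\kappa T}(B+1)\}$. Doob's inequality gives $\mathbf P(\tau<T)\le Ch$.

**The drift of the energy.** At a given time put
$$\rho=(Z+\nu)/2,\qquad f=w_\alpha\bar G,\qquad \phi(x)=\int_0^xw_\alpha f.$$
Then $(\phi,\xi)$ is the inner product of $G$ and $\xi$ for the norm $\|\cdot\|_{2,\alpha}$. Since $Z$ and $\nu$ have moments of all orders, $f$ decays faster than any power, and all integrals below converge absolutely. Expanding the square and using (4), we find that the drift of $\|G\|_{2,\alpha}^2=\|f\|_2^2$ is
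$$2(\Lambda_\rho\phi,G)+\int\|J_{xy}\|^2_{2,\alpha}\,d\pi_Z-\sqrt h\int(\phi,J_{xx})K(x,x)\,Z(dx).$$

For the first term, use (5), the pointwise inequality $2fAf\le A(f^2)$, and (6):
$$2(\Lambda_\rho\phi,G)=2\int f\,(Af+r_1)\,dx\le c\,m_{\alpha+1}(\rho)\,\|f\|_2^2.$$

For the second term, note that $\bar J_{xy}$ equals $-1$ on $(0,x\wedge y)$, equals $1$ on $[x\vee y,x+y)$, and vanishes elsewhere. Therefore $\|J_{xy}\|_{2,\alpha}^2\le2(x\wedge y)w_{2\alpha}(x+y)$. For every positive measure $Y$, it follows that
$$\iint\|J_{xy}\|_{2,\alpha}^2K(x,y)\,Y(dx)Y(dy)\le c\,m_1(Y)\,m_p(Y).\tag{12}$$

By the same bound on $J_{xx}$, the third term is at most $c\|f\|_2\,m_{\alpha+3/2}(Z)$, and $\alpha+3/2\le p$.

Before $\tau$, the drift is thus at most $C\|G\|^2_{2,\alpha}+c\,m_p(Z)^2$. Lemma 1 gives
$$\mathbf E\|G_{t\wedge\sigma}\|_{2,\alpha}^2\le C+C\int_0^t\mathbf E\|G_{s\wedge\sigma}\|_{2,\alpha}^2\,ds,$$
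and Gronwall's lemma finishes the proof. ∎

## 5. Proof of Theorem B

Let $g,\tilde g$ lie in the unit ball of $\mathcal C_k$, and write $S=1+x+y$. Then
$$|\Delta g|\le2(x\wedge y)S^k,\qquad |\partial_x\partial_y(K\Delta g)|\le cS^{k+1},\qquad |\partial_x(K\Delta g\,\Delta\tilde g)|\le c\,yS^{2k+1}.$$
The function $\Delta g$ vanishes on both axes. Passing to tails in both variables gives
$$|(K\Delta g,\xi\otimes\xi)|\le c\,\|\xi\|_{1,0}\,\|\xi\|_{1,k+1}.\tag{13}$$
Passing to tails in one variable gives, for positive measures $Y,Y'$,
$$|\Gamma_Y(g,\tilde g)-\Gamma_{Y'}(g,\tilde g)|\le c\,\|Y-Y'\|_{1,2k+1}\,m_{2k+2}(Y+Y').\tag{14}$$

Since $\alpha=(p-1)/2>2k+3/2$, Cauchy–Schwarz gives $\|G\|_{1,2k+1}\le c\|G\|_{2,\alpha}$. By Proposition 4 and (11),
$$\mathbf E\big[\mathbf 1_{s<\tau}\|F_s\|^2_{1,2k+1}\big]\le C\big(1+\|F_0\|^2_{1,2k+1}\big).\tag{15}$$

Define vectors $X_s$ and $g_s$ by
$$X^i_s=(U^{s\wedge t_i,t_i}\phi_i,F_{s\wedge t_i}),\qquad g^i_s=\mathbf 1_{s\le t_i}\,U^{s,t_i}\phi_i.$$
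Then $X_0=\mathbf EN$ and $X_T^i=(\phi_i,F_{t_i})$. By Lemma 3, the functions $g_s^i$ are bounded in $\mathcal C_k$. The process $X$ has jumps $\sqrt h\,\Delta g_s$. The backward equation cancels the linear part of (4), so the drift of $X$ is
$$\beta_s=\frac{\sqrt h}2\Big[(K\Delta g_s,F_s\otimes F_s)-\int(K\Delta g_s)(x,x)\,Z_s(dx)\Big].$$

Let $Q_s^{ij}=\Gamma_{\mu_s}(g_s^i,g_s^j)$. Put $u_s(z)=\mathbf Ef(z+N_s)$, where $N_s$ is centred Gaussian with covariance $\int_s^TQ_r\,dr$. Then
$$\partial_su+\tfrac12\sum_{i,j}Q^{ij}_s\,\partial_i\partial_ju=0,\qquad u_T=f,\qquad u_0(X_0)=\mathbf Ef(N),$$
and $\|u_s\|_{C_b^3}\le\|f\|_{C_b^3}$. By Taylor's formula, the drift of $u_s(X_s)$ is bounded in absolute value by $C\|f\|_{C_b^3}$ times
$$|\beta_s|+\Big|\int\Delta g_s\,\Delta g_s^{\mathsf T}\,d\pi_{Z_s}-Q_s\Big|+\sqrt h\int|\Delta g_s|^3\,d\pi_{Z_s}.$$

Apply (13) to the first term and (14) to the second. The diagonal part of $\pi_Z$ contributes at most $C\sqrt h\,m_{k+2}(Z_s)$ and $Ch\,m_{2k+3}(Z_s)$ to these terms. The third term is at most $C\sqrt h\,m_{3k+4}(Z_s)$. The sum is therefore at most
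$$C\sqrt h\,\big(1+\|F_s\|_{1,2k+1}^2+m_p(Z_s)^2\big).$$
Integrate up to $\tau$ and use (15) and Lemma 1:
$$|\mathbf Eu_\tau(X_\tau)-\mathbf Ef(N)|\le C\sqrt h\,\|f\|_{C_b^3}\big(1+\|F_0\|_{1,2k+1}^2\big).$$
Finally, $u_\tau(X_\tau)=f(X_T)$ outside an event of probability at most $Ch$. ∎

## 6. Proof of Theorem A

Put $\alpha=(p-1)/2$, so that $\alpha\ge a$ and $\alpha>3/2$. Weakly convergent sequences are bounded. By (11), $D^h_t$ is therefore bounded in $\mathcal H_a'$, uniformly in $h$ and $t$.

**Step 1: the deterministic part.** For each $s$ we have $(\psi,\nu^h_s-\mu_s)\to0$ for all $\psi\in\mathcal T$. By the bound on $m_p$, this extends to all continuous $\psi$ with $\psi(0)=0$ and $\psi=o(w_p)$. In particular the tails converge almost everywhere. They are dominated by $C/w_p$, so
$$\|\nu_s^h-\mu_s\|_{1,1}\to0.\tag{16}$$

For $g\in\mathcal C_0$, $x>0$ and $j=1,2$, the function $y\mapsto\partial_x^j(K\Delta g)(x,y)$ is such a $\psi$, and it is bounded by $C(1+x+y)$. Dominated convergence gives $\Lambda_{\nu_s^h-\mu_s}g\to0$ in $\mathcal H_3$.

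Let $\phi\in\mathcal T$, and let $\rho^h$ be either $\nu^h$ or $(\nu^h+\mu)/2$. Lemma 3(c) with $k=0$, and dominated convergence in time, give
$$U_{\rho^h}^{s,t}\phi\to U^{s,t}\phi\tag{17}$$
in $\mathcal H_3$. For $s=0$ the convergence is uniform in $t$. Indeed, for $t\le t'$,
$$\|U^{0,t'}_{\rho^h}\phi-U^{0,t}_{\rho^h}\phi\|_{\mathcal H_3}\le C\|U^{t,t'}_{\rho^h}\phi-\phi\|_{\mathcal H_3}\le C(t'-t).$$

All these functions lie in a bounded subset of $\mathcal C_0$. On such a set, the region $x>R$ contributes $O(R^{1/2-a})$ to the $\mathcal H_a$ norm. Hence (17), its uniformity, and the continuity of $t\mapsto U^{0,t}\phi$ also hold in $\mathcal H_a$.

Weak convergence of $F_0^h$ is uniform on compact subsets of $\mathcal H_a$. So (10) gives
$$(\phi,D_t^h)\to(U^{0,t}\phi,F_0)\quad\text{uniformly in }t.$$

**Step 2: finite-dimensional laws of $G^h$.** Apply Theorem B with $k=0$, with test functions in $\mathcal T$, and with $\nu^h$ in place of $\mu$. The initial fluctuation is then zero, so the error is $O(\sqrt h)$.

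The approximating Gaussian vector is centred, with covariance (2) computed along $\nu^h$. Since $|\Delta\psi(x,y)|\le\|\psi\|_{\mathcal H_a}\|J_{xy}\|_{2,\alpha}$, estimate (12) shows that the forms $\Gamma_{\nu_s^h}$ and $\Gamma_{\mu_s}$ are uniformly bounded on $\mathcal H_a$. By (17), (14) and (16), the covariance converges to that in (2).

**Step 3: tightness.** Let $\phi\in\mathcal T$. Since $\phi$ is bounded, $(\phi,G^h)$ has jumps $O(\sqrt h)$. The bracket of its martingale part has density $\int(\Delta\phi)^2d\pi_Z\le C$. By (4), its drift is bounded by
$$C(1+\|G^h\|_{1,1})\le C(1+\|G^h\|_{2,\alpha}).$$
For stopping times $\sigma\le\sigma'\le\sigma+\delta$, Cauchy–Schwarz and Proposition 4 give
$$\mathbf E\,(\phi,G^h_{\sigma'\wedge\tau}-G^h_{\sigma\wedge\tau})^2\le C\delta.$$
Since $\mathbf P(\tau<T)\to0$, Aldous's criterion applies. With Step 1, it shows that $(\phi,F^h)$ is tight with continuous limit points.

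Now apply Proposition 4 at the minimum of $\tau$ and the first time $\|G^h\|_{2,\alpha}$ exceeds $\lambda$. This gives
$$\mathbf P\Big(\sup_{t\le T}\|G^h_t\|_{2,\alpha}>\lambda\Big)\le C\lambda^{-2}+Ch.$$
As $\|G\|_{\mathcal H_a'}\le\|G\|_{2,\alpha}$, the variables $\sup_t\|F^h_t\|_{\mathcal H_a'}$ are tight.

**Step 4: conclusion.** By Jakubowski's criterion, $(F^h)$ is relatively compact in law. Every limit point has bounded, weakly continuous paths. By Steps 1 and 2, it is Gaussian and satisfies (2) for test functions in $\mathcal T$. This determines its law. The mean and covariance in (2) are continuous on $\mathcal H_a$, so the description extends to all of $\mathcal H_a$. ∎

## 7. The hypotheses printed in [K]

### 7.1 Deduction from Theorem A

In [K], $Z_0^h$ is given for all $0<h\le h_0$, and $m_{k+5}(Z_0^h+\mu_0)$ is bounded. The initial fluctuations converge in one of two senses:

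- **(I)** weakly-$*$ in $\mathcal M^1_{1+E^{k+1}}$, the dual of the space of $C^1$ functions with $\phi(0)=0$ and finite norm $\|\phi'/w_{k+1}\|_\infty$ (Theorems 2.4(ii) and 2.6);
- **(II)** in $\mathcal H'_{k+2}$ (Theorem 2.5).

These hypotheses force additional moments, because the tails of $Z_0^h$ are multiples of $h$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_R=\chi(\cdot/R)$. By the uniform boundedness principle, after decreasing $h_0$ there is $B_0>0$ such that
$$|(\chi_R,F_0^h)|\le B_0R^{-\gamma}\qquad(R\ge1,\ h\le h_0).\tag{18}$$
Here $\gamma=k+2$ under (I) and $\gamma=k+5/2$ under (II).

**Lemma 5.** Under (18), $\bar\mu_0(R)+\sup_h\bar Z_0^h(R)=O(R^{-2\gamma})$.

*Proof.* By (18),
$$\bar Z_0^h(2R)\le\bar\mu_0(R)+\tfrac12B_0^2R^{-2\gamma}+\tfrac h2.$$
The left side is either $0$ or at least $h$. Hence, for every $h$,
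$$\bar Z_0^h(2R)\le\eta(R):=2\bar\mu_0(R)+B_0^2R^{-2\gamma}.$$
For large $R$ choose $h=2\eta(R)$. Then $\bar Z_0^h(2R)=0$, and (18) applied to $\chi_{2R}$ gives
$$\bar\mu_0(4R)\le B_0\sqrt{2\eta(R)}\,R^{-\gamma}\le\tfrac12\,4^{-2\gamma}\bar\mu_0(R)+CR^{-2\gamma}.$$
Iteration shows that $R^{2\gamma}\bar\mu_0(R)$ is bounded. Hence so is $R^{2\gamma}\eta(R)$. ∎

Thus all moments of order less than $2\gamma$ are bounded. Both (I) and (II) imply weak convergence in $\mathcal H'_{k+1}$; for (I) this follows from the embedding $H^1(0,\infty)\subset C_b$. Theorem A therefore applies with
$$a=k+1,\qquad p=\max(k+5,\,2k+3).$$
Since $\mathcal C_k\subset\mathcal H_{k+1}$, this proves Theorems 2.5 and 2.6(i) of [K]. It also gives the limit in Theorem 2.4(ii), uniformly in $t\le T$ because the limit process is continuous.

Under (II), Lemma 5 allows every $a\in(1/2,k+2)$. If $m_{2k+5}(Z_0^h+\mu_0)$ is bounded, Theorem A applies directly with $a=k+2$ and gives the conclusion of Theorem 2.6(ii).

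### 7.2 Why corrections are needed

**Example 1: Theorem 2.6(ii) fails under (I).** Let $L=\log(1/h)$, $\mu_0=\delta_1$ and
$$Z_0^h=h\lfloor1/h\rfloor\,\delta_1+h\lfloor h^{-1/2}L^{-k-9/4}\rfloor\,\delta_L.$$
All moments are bounded, and $\|F_0^h\|_{1,k+1}\to0$. Testing against $\chi_{L/2}$ gives $\|F_0^h\|_{\mathcal H'_{k+2}}\ge cL^{1/4}$. So $F_0^h$ does not converge weakly in $\mathcal H'_{k+2}$.

For the next two examples take $K\equiv1$, $t>0$ and $\phi=x^{k+1}$, with $k\ge1$ an integer. For $n\ge1$, the polynomial $\Delta x^n$ has nonnegative coefficients and degree less than $n$ in each variable. The moment equations and the backward equation are therefore triangular, with nonnegative coefficients. It follows that the variance $V(\mu_0)$ in (2) is a polynomial with nonnegative coefficients in the moments $(x^j,\mu_0)$, $j\ge1$. The monomial $(x^{2k},\mu_0)(x^2,\mu_0)$ occurs with positive coefficient.

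**Example 2: along sequences, $k+5$ moments do not suffice.** Take $k=6$, $L_j=2^{j!}$ and $h_n=L_n^{-12}$. Let
$$\mu_0=\sum_{j\ge1}L_j^{-12}\delta_{L_j},\qquad Z_0^{h_n}=\sum_{j\le n}L_j^{-12}\delta_{L_j}.$$
The moments $m_{11}$ are bounded, and $m_{11}(F_0^{h_n})\to0$. So $F_0^{h_n}\to0$ in both senses (I) and (II). But $(x^{12},\mu_0)=\infty$, and the proposed limiting variance is infinite.

**Example 3: the rate in Theorem 2.4(i) fails.** That theorem asserts an error $O(\sqrt h)$, uniformly over initial data for which $m_{k+5}(Z_0^h+\mu_0)$ and $\|F_0^h\|_{1,k+1}$ are bounded. Take $k=3$, $1/h\in\mathbb N$, $L=\log(1/h)$ and $Z_0^h=\delta_1$. These quantities are bounded for both choices
$$\mu_0=\delta_1,\qquad\tilde\mu_0=\delta_1+\sqrt h\,L^{-5}\delta_L.$$
The number $|\mathbf Ee^{i(\phi,F_t^h)}|$ does not depend on the centring. Applied to $\cos$ and $\sin$, the asserted rate would therefore give
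$$e^{-V(\mu_0)/2}-e^{-V(\tilde\mu_0)/2}=O(\sqrt h).$$
This contradicts $V(\tilde\mu_0)-V(\mu_0)\ge c\sqrt h\,L$. Every moment is bounded in this example, so additional moments alone cannot repair the statement. Theorem B also raises the weight on $F_0^h$.

## Appendix: proof of Theorem C

This is a finite-difference version of the semigroup comparison in [K].

First we make Lemma 3(b) explicit for the two supremum norms. For $q=\infty$, the proof of Lemma 2 uses only that $w\ge1$ is increasing, submultiplicative and satisfies (7). These properties hold for $w(x)=(1+x/R)^b$, uniformly in $R\ge1$.

For $b>0$ choose $R^b=1+\sup_sm_{b+1}(\rho_s)$. Then $M\le\kappa$ and $R^{-b}w_b\le w\le w_b$. The proof of Lemma 3 therefore gives
$$\|U_\rho^{s,t}\|\le\kappa\big(1+\sup_rm_{b+1}(\rho_r)\big)\tag{19}$$
in both supremum norms with weight $w_b$. For $b=0$ the bound is simply $\kappa$. The same constants then apply in (11) for $\|\cdot\|_{1,b}$.

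Assume $\|\phi\|_{\mathcal C_k}=1$. Let $Y_s,Y'_s$ solve (1) with initial values $Y,Y'$. Put
$$\Phi_t(Y)=(\phi,Y_t),\qquad g_s=U_{Y_\cdot}^{s,t}\phi,\qquad d_s=Y_s'-Y_s.$$
By (3), $\frac d{ds}(g_s,d_s)=\frac12(K\Delta g_s,d_s\otimes d_s)$. Hence (13), (11) and (19) give
$$|\Phi_t(Y')-\Phi_t(Y)-(g_0,d_0)|\le\kappa\big(1+m_{k+2}(Y+Y')\big)^2\,\|d_0\|_{1,0}\,\|d_0\|_{1,k+1}.\tag{20}$$

Let $Y$ be a state of the chain. Taking $Y'=Y_\varepsilon$ in (20) and letting $\varepsilon\downarrow0$ shows that the Lipschitz function $t\mapsto\Phi_t(Y)$ has right derivative $\frac12(K\Delta g_0,Y\otimes Y)$.

Next take a possible jump $Y'=Y+hJ_{xy}$. The right side of (20) is then at most
$$\kappa\big(1+m_{k+2}(Y)\big)^2h^2(x\wedge y)^2(1+x+y)^{k+1}.$$
In the drift of $s\mapsto\Phi_{t-s}(Z_s)$, the first-order terms cancel except for the diagonal part of $\pi_Z$. That part and the integrated remainder are each bounded by $\kappa h(1+m_{k+3}(Z_s))^3$. Lemma 1 with $r=3$ gives
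$$|\mathbf E(\phi,Z_t)-\Phi_t(Z_0)|\le\kappa h\big(1+m_{k+3}(Z_0)\big)^3.$$
Add (20) with $Y=\mu_0$ and $Y'=Z_0$, and divide by $\sqrt h$. ∎
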